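\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{subs}[subsection]{}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\down}[1]{\lfloor #1\rfloor}
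\newcommand{\fr}[1]{\{#1\}}
\newcommand{\wt}{\widetilde}

\title[Complements in coregularity at most one]
{Complements on log varieties of coregularity at most one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The inductive theorem on complements, known for log surfaces with
coefficients at least $1/2$, is extended to projective pairs of any
dimension and coregularity at most one, with real coefficients greater
than $10/21$. The index can be taken in $\{2,4,6,10,12\}$. None of
these numbers can be omitted, and for coefficients at least $10/21$ the
index is unbounded.
\end{abstract}
\maketitle

\section*{\bf Introduction}
Complements were introduced by V.~V.~Shokurov in \cite{Sh1}. His
inductive theorem \cite[theorem 2.3]{Sh2} constructs a complement on a
log surface which is not Kawamata log terminal, starting from a curve.
The index is $1$, $2$, $3$, $4$ or $6$ for standard coefficients, and
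it is at most $57$ in general. S.~A.~Kudryavtsev
\cite[theorem 2.1]{Kud} treated surfaces $(X,D)$ of this kind with real
coefficients $d_i\ge 1/2$, assuming that $-(K_X+D)$ is nef and that a
$\QQ$-complement exists. He showed that the same five indices suffice,
apart from explicit families where $10$ or $12$ is needed. He also
showed that $1$ or $2$ suffices if there are infinitely many log
canonical places.

In higher dimensions these two situations correspond to coregularity at
most one and to coregularity zero. For pairs of Fano type with standard
coefficients, Figueroa, Filipazzi, Moraga and Peng
\cite[theorems 4, 5]{FFMP} obtained the indices $1,2,3,4,6$ and $1,2$
respectively. Filipazzi, Mauri and Moraga \cite[corollary 3]{FMM}
proved that a Calabi--Yau pair of coregularity zero with coefficients
at least $1/2$ has index at most $2$. For arbitrary coefficients,
complements are bounded on surfaces \cite[theorem 1.3]{CHX} but not on
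threefolds \cite[example 11]{Sh4}. For this reason the
higher-dimensional theorems of \cite{Sh4}, \cite{CHX} impose further
conditions, such as the existence of a Kawamata log terminal complement
or a descending chain condition on the coefficients. The interval
$[1/2,1]$ does not satisfy the latter.

Our main result is theorem \ref{main} in \S 3. Let $(X,D)$ be a
projective log variety of any dimension which has a $\QQ$-complement of
coregularity $c\le 1$. If all $d_i>10/21$, then $K_X+D$ has an
$n$-complement with $n\in\{2,4,6,10,12\}$. If $c=0$ and no $d_i$ equals
$1/3$, then it has a $2$-complement. We do not assume that $-(K_X+D)$
is nef or that $X$ is of Fano type. In \S 4 we show that the list and
both constants are optimal. In fact, no bound on the index exists for
fourfolds with $c=1$ and $d_i\ge 10/21$, or for threefolds with $c=0$
and $d_i\ge 1/3$. We identify the curves responsible for the indices
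$10$ and $12$, but, unlike \cite{Kud}, we do not list the varieties
containing them. Coregularity two and higher is not considered.

The lifting results are proved in \S 2, and they do not use abundance.
A complement corresponds to a logarithmic form on a cyclic cover. The
residues of such forms belong to a rational Hodge structure, so complex
conjugation and Galois conjugation produce new forms. The role of the
rational structure in coregularity zero was observed in \cite{FMM}. For
the relation between eigenforms and complements on surfaces see also
\cite[lemma 2.4]{Lo}.

\section{\bf Preliminary facts and results}
We work over $\CC$ and follow the terminology of \cite{Ko2}, with the
usual abbreviations lc, klt, plt, dlt, snc. A {\it log variety} $(X,D)$
is a normal projective variety with a real boundary; $K_X+D$ need not
be $\RR$-Cartier. The {\it standard} coefficients are $1$ and $1-1/q$,
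$q\in\ZZ_{>0}$. We write $\zeta_r$ for a primitive root of unity of
order $r$.

\begin{definition}
A {\it $\QQ$-complement} of $K_X+D$ is a $\QQ$-divisor $B\ge D$ such
that $(X,B)$ is lc and $K_X+B\sim_\QQ 0$. An {\it $n$-complement} is a
$\QQ$-divisor $D^+$ such that $(X,D^+)$ is lc, $n(K_X+D^+)\sim 0$ and
$nD^+\ge n\down D+\down{(n+1)\fr D}$. For a coefficient $d<1$ the last
condition can be written in either of the forms
\begin{equation}\label{eq1}
nd^+>(n+1)d-1,\qquad n(1-d^+)<(n+1)(1-d).
\end{equation}
\end{definition}

\begin{definition}
Let $(X,B)$ be lc and $K_X+B\sim_\QQ0$. The {\it coregularity} of
$(X,B)$ is the least dimension of an lc center of the crepant pull-back
to a log resolution, and it is $\dim X$ in the klt case. It does not
depend on the resolution and can also be computed on any dlt
modification (see \cite[\S 2]{FMM}).
\end{definition}

A non-klt surface pair has coregularity at most one. It has
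coregularity zero if it has infinitely many lc places.

\begin{lemma}\label{curve}
Let $\Delta$ be a divisor of degree at most $2$ on $\PP^1$ with
coefficients in $(\frac{10}{21},1)$. Then $K_{\PP^1}+\Delta$ has an
$n$-complement with $n\in\{2,4,6,10,12\}$. One can take
$n\in\{2,4,6\}$ unless, for three distinct points,
\begin{equation}\label{exc}\tag{$*$}
\Delta\ge\tfrac35P_1+\tfrac23P_2+\tfrac57P_3\quad\text{or}\quad
\Delta\ge\tfrac{10}{21}P_1+\tfrac57P_2+\tfrac45P_3 .
\end{equation}
\end{lemma}
\begin{proof}
Put $s(m)=\deg\down{m\Delta}$. An $(m-1)$-complement exists if and only
if $s(m)\le 2m-2$. The divisor $\Delta$ has at most four points. If it
has four, all coefficients are less than $4/7$. So $s(3)\le4$ unless
there are exactly three points, with coefficients $b_1\le b_2\le b_3$.
Suppose that $s(3)\ge5$, $s(5)\ge9$ and $s(7)\ge13$. The first
inequality gives $b_2\ge\frac23$.

Let $b_3<\frac45$. The other two inequalities give $b_1\ge\frac35$ and
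$b_3\ge\frac57$. Then $b_1\le\frac{13}{21}$ and $b_2\le\frac{24}{35}$,
so $s(11)\le6+7+7$ if $b_3<\frac8{11}$. If $b_3\ge\frac8{11}$, then
$b_1\le\frac{20}{33}$, $b_2\le\frac{37}{55}$, $b_3\le\frac{11}{15}$,
and $s(13)\le7+8+9$.

Let $b_3\ge\frac45$. Then $b_1<\frac47$ and $b_3<\frac67$, so
$s(7)\ge13$ gives $b_2\ge\frac57$. Hence $b_1\le\frac{17}{35}$,
$b_2<\frac{76}{105}$, $b_3<\frac{17}{21}$, and $s(11)\le5+7+8$.
\end{proof}

The first divisor in \eqref{exc} is the one found in \cite[\S 2]{Kud}.

\begin{lemma}\label{arith}
Let $0<\psi<\delta<1/2$ with $\delta$ irrational, and let
$I\in\ZZ_{>0}$. There are arbitrarily large $k\equiv-1\pmod I$ such
that $\fr{k\delta}<\delta$ and $\fr{k\psi}>\psi$.
\end{lemma}
\begin{proof}
If $1,\delta,\psi$ are linearly independent over $\QQ$, apply
Kronecker's theorem. Otherwise $\psi=\alpha+s\delta$ with
$\alpha,s\in\QQ$, and we may assume that $I\alpha,Is\in\ZZ$. The
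numbers $k\delta$ with $k\equiv-1\pmod I$ are dense modulo $I$. If
$k\delta\equiv x\pmod I$, then $k\psi\equiv sx-\alpha\pmod 1$. So it is
enough to find a real $x$ with $0<\fr x<\delta$ and
$\fr{sx-\alpha}>\psi$.

If $s=0$, then $\fr{-\alpha}=1-\psi>\psi$. If $s$ is a nonzero integer,
the values $sx-\alpha$ for $0<x<\delta$ fill an interval of length
greater than $\psi$. If $s\notin\ZZ$, the integer shifts of $x$ give a
coset of a nontrivial finite subgroup of $\RR/\ZZ$. Neither set is
contained in $[0,\psi]+\ZZ$.
\end{proof}

\begin{subs}\label{radical}
Let $\Bbbk=\CC(X)$. A {\it radical function} is a nonzero element of
$\overline\Bbbk$ with a power in $\Bbbk$. A {\it radical form} is the
product of a radical function and a nonzero rational form of top
degree. Both have rational orders along the divisors over $X$. An
{\it $n$-canonical form} is a nonzero rational section of the $n$-th
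power of the canonical sheaf. If $K_X+B\sim_\QQ0$, there is a radical
form $\omega$ with $\dv\omega=-B$, unique up to a constant. The log
discrepancy of a divisor $E$ is then $1+\ord_E\omega$.

Let $(Z,B_Z)$ be a klt curve with $K_Z+B_Z\sim_\QQ0$ and with radical
form $\omega_Z$. A pair $(T,B_T)$ is a {\it quotient} of $(Z,B_Z)$ if
there is a finite morphism of smooth curves $\pi\colon Z\to T$ such
that $\omega_Z$ is the pull-back of a radical form with divisor $-B_T$.
Equivalently, $1-b_Q=e_Q(1-b_{\pi(Q)})$ for all $Q\in Z$, where $e_Q$
is the ramification index. Then $(T,B_T)$ is klt, and every coefficient
of $B_T$ is a coefficient of $B_Z$ or is at least $1/2$. By
\eqref{eq1}, the crepant pull-back of an $n$-complement of $K_T+B_T$ is
an $n$-complement of $K_Z+B_Z$.

Let $I$ be the index of $K_Z+B_Z$. Then $\omega_Z$ becomes a
holomorphic $1$-form on a cyclic cover $Z^\sharp$ of degree $I$, and a
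generator of the Galois group multiplies it by $\zeta_I$. Denote by
$\Lambda\subset\CC$ the $\QQ$-span of its periods. We have
$\dim_\QQ\Lambda\ge2$ and $\zeta_I\Lambda=\Lambda$, and all quotients
have the same $\Lambda$. If $B_Z$ is standard, then $Z^\sharp$ is an
elliptic curve and $\dim_\QQ\Lambda=2$.
\end{subs}

The next lemma is a variant of M\"oller's theorem on the primitive
quotient of a translation surface \cite{Mo}.

\begin{lemma}\label{common}
If $\dim_\QQ\Lambda>2$, then any finitely many quotients $T_i$ of
$(Z,B_Z)$ have a common quotient.
\end{lemma}
\begin{proof}
The group $\Aut\CC$ acts on $H^1(Z^\sharp,\QQ)\otimes\CC$. The orbit of
$[\omega_Z]$ spans a space of dimension $\dim_\QQ\Lambda$ and is stable
under complex conjugation. So the $(1,0)$-part $\omega'$ of some class
in the orbit is not proportional to $\omega_Z$. The class $[\omega_Z]$
lies in $H^1(T_i^\sharp,\CC)$ and is an eigenvector of the Galois group
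of $T_i^\sharp/T_i$. The same then holds for its conjugates and for
their Hodge components. Thus a power $z$ of $\omega'/\omega_Z$ is a
nonconstant element of $F=\bigcap\CC(T_i)$. A power of $\omega_Z/dz$
also lies in $F$, so $F$ defines a common quotient.
\end{proof}

\begin{subs}\label{setting}
Until the end of \S 2, $(X,B)$ is a $\QQ$-factorial projective dlt pair
of coregularity $c\le1$, with $K_X+B\sim_\QQ0$ and $S=\down B\ne0$. Its
lc centers, briefly {\it centers}, are the strata of $S$. They are
normal, and at their generic points $X$ is smooth and $B=S$ is snc.
Each center $W$ carries a dlt boundary $B_W$ given by adjunction
\cite[\S 4.2]{Ko2}, and $B_W\ge\down{B_W}+\fr B|_W$. We use Koll\'ar's
theorem on $\PP^1$-links \cite[theorem 4.40]{Ko2} in the following
form. All minimal centers have dimension $c$. Any two of them are
joined by a chain of minimal centers in which consecutive members lie
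on a common $(c+1)$-dimensional center (or on $X$, if $\dim X=c+1$).

Fix a minimal center $Z$. Write $\omega=w\theta$, where $\dv\omega=-B$
and $\theta$ is a rational form generating $\OO(K_X+S)$ at the generic
points of all centers. The radical function $w$ is a unit at these
points. The iterated residue $\omega_Z=\Res_Z\omega$ has divisor
$-B_Z$.
\end{subs}

\begin{lemma}\label{link}
For every minimal center $Z'$ there is an isomorphism
$(Z,B_Z)\cong(Z',B_{Z'})$ which identifies $g|_Z$ with $g|_{Z'}$ for
all functions $g$ regular on $X\setminus\Supp\fr B$.
\end{lemma}
\begin{proof}
We may assume that $Z\ne Z'$ lie on a common $W$ of dimension $c+1$. If
$c=0$, then $B_W=Z+Z'$, so $W$ misses $\Supp\fr B$ and $g|_W$ is
constant.

Let $c=1$. Then $(W,B_W)$ is plt, so the components of $\down{B_W}$ are
disjoint. Run the minimal model program for
$K_W+\fr{B_W}\equiv-\down{B_W}$. It contracts no component of
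$\down{B_W}$. So the pair remains plt and these components remain
disjoint. Therefore it ends with a Mori fibration over a curve, and all
of them are horizontal. Thus $Z$ and $Z'$ are sections of a
$\PP^1$-fibration $W\to C$, and the rest of $B_W$ is vertical. Hence
$g$ is constant on the general fibres. Also
$\Res_W\omega=(dz/z)\wedge\alpha$, where $z$ has divisor $Z-Z'$ on the
generic fibre and $\alpha$ is a radical form on $C$. So
$Z\cong C\cong Z'$ is the required isomorphism.
\end{proof}

\begin{lemma}\label{lc}
Let $\Theta\ge S$ be a $\QQ$-divisor with $K_X+\Theta\sim_\QQ0$ and
$Z\not\subset\Supp(\Theta-S)$. If $c=1$, assume that $(Z,\Theta_Z)$ is
lc. Then $(X,\Theta)$ is lc.
\end{lemma}
\begin{proof}
Write $\Theta=B+\frac1r\dv g$. The function $g$ is regular outside
$\Supp\fr B$. By lemma \ref{link} it is a unit at the generic point of
every center. Suppose that $(X,\Theta)$ is not lc. Let $t$ be the
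largest number for which $B_t=B+\frac tr\dv g$ is lc. Then $t$ is
rational, $0<t<1$, and $\ord_Eg>0$ for some lc place $E$ of $B_t$.

Let $(X',B')$ be a $\QQ$-factorial dlt modification of $(X,B_t)$. Its
coregularity is at most $c$. Since $(X,B)$ is lc, $g$ has nonnegative
order along every lc place of $B_t$. Hence $g$ is regular outside
$\Supp\fr{B'}$. It vanishes on the center of $E$, so by lemma
\ref{link} it vanishes on all minimal centers of $(X',B')$. On the
other hand $(Z,(B_t)_Z)$ is klt. By inversion of adjunction
\cite[theorem 4.9]{Ko2}, $Z$ is a minimal lc center of $(X,B_t)$. So it
is the image of a minimal center of $(X',B')$. This contradicts the
fact that $g$ is a unit at the generic point of $Z$.
\end{proof}

\begin{theorem}\label{deligne}\cite[2.3.5, 3.2.5, 3.2.13]{De}
Let $Y$ be a smooth projective variety of dimension $d$, and let
$\Sigma$ be an snc divisor. Let $Z_\Sigma$ be the union of its strata
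of the least dimension $e$. The residue map
$$
H^d(Y\setminus\Sigma,\QQ)\to H^e(Z_\Sigma,\QQ)(e-d)
$$
is a morphism of mixed Hodge structures. Its image is a rational Hodge
substructure $V\subset H^e(Z_\Sigma,\QQ)$, and by strictness
$V^{e,0}=\Res H^0(Y,K_Y+\Sigma)$.
\end{theorem}

\begin{subs}\label{cover}
Let $\eta=y\theta$, where the radical function $y$ is a unit at the
generic points of all centers. Take a log resolution $Y\to X$ which is
an isomorphism at these points and on which $S_Y\cup\Supp\dv\eta$ is
snc. Here $S_Y$ is the proper transform of $S$. Let $\Delta$ be the sum
of the prime divisors on $Y$ along which $\eta$ has non-integral order.
Let $Y'$ be the normalization of $Y$ in $\Bbbk(y)$. Its Galois group
$G$ is cyclic and acts on $y$ by a faithful character $\chi$. The
branch divisor is $\Delta$.

Let $\wt Y\to Y'$ be the functorial resolution, which commutes with
smooth morphisms \cite[theorem 3.36]{Ko1}. \'Etale locally, $Y'$ is a
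product with an affine space whose coordinates are the equations of the
components of $S_Y$. The same is then true of $\wt Y$. So the preimage
of each component of $S_Y$ is smooth, and the full preimage $\wt S$ of
$S_Y$ is snc. Let $\wt Z$ be the union of its $c$-dimensional strata.
Theorem \ref{deligne} gives $V\subset H^c(\wt Z,\QQ)$. After we order
the components of $S$, the residue map is $G$-equivariant. We call the
elements of $H^0(\wt Y,K_{\wt Y}+\wt S)$ {\it logarithmic forms}.

Under a finite extension, the number $1+\ord$ of a top form is
multiplied by the ramification index. Hence a logarithmic eigenform has
order greater than $-1$ along every prime divisor $P\not\subset S$ of
$X$. For the same reason $\omega$ is logarithmic on its own cover.
\end{subs}

The following argument is in the manner of Esnault and Viehweg
\cite{EV}.

\begin{lemma}\label{regular}
In the notation of $\ref{cover}$, assume that $\ord_E\eta$ is not a
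negative integer for any prime divisor $E\not\subset S_Y$ on $Y$.
Assume also that $\Res\eta$ is holomorphic on $\wt Z$. Then there is
$h\in\Bbbk$ such that $h\eta$ is logarithmic and $\Res(h\eta)=\Res\eta$
on $\wt Z$.
\end{lemma}
\begin{proof}
Let $U'\subset U$ be the preimages in $Y'$ of
$Y\setminus(S_Y\cup\Delta)$ and $Y\setminus S_Y$. The form $\eta$ is
holomorphic on the smooth variety $U'$, so it defines a class in
$H^d(U',\CC)_\chi$, where $d=\dim X$. The character $\chi$ defines a
local system $\mathbb L$ of rank one with nontrivial monodromy around
every component of $\Delta$. Let $j$ be the inclusion of
$Y\setminus(S_Y\cup\Delta)$ in $Y\setminus S_Y$. By the K\"unneth
formula the stalks of $Rj_*\mathbb L$ along $\Delta$ vanish. Thus
$H^d(U,\CC)_\chi=H^d(U',\CC)_\chi$.

Extend $[\eta]$ to $U$ and pull it back to $\wt Y\setminus\wt S$. The
residue of this class agrees with $[\Res\eta]$ on a dense Zariski open
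subset of $\wt Z$. Since $c\le1$, restriction to such a subset is
injective on $H^c$. So $\Res\eta\in V^{c,0}$, and it is the residue of
a logarithmic form. The $\chi$-component of that form is $h\eta$.
\end{proof}

\section{\bf Lifting of complements from a minimal center}

\begin{subs}\label{ring}
We keep the notation of \ref{setting}. Let $D$ be a real boundary with
$S\le D\le B$. The coefficients of a prime divisor in $B$ and $D$ are
denoted by $b$ and $d$. We call a coefficient {\it tight} if
$0<d=b<1$. Put
$$
R=\Supp(B-D),\qquad A=H^0(X\setminus R,\OO_X),\qquad
\pp=\{g\in A\mid g|_Z=0\}.
$$
By lemma \ref{link}, the elements of $A\setminus\pp$ are units at the
generic points of all centers. The fraction field of $A/\pp$ is a
subfield of $\CC(Z)$. It defines a point or a smooth projective curve
$T=T(B,D)$.

Let $\Gamma$ be the group of radical functions with a power in
$A_\pp^\times$. Since $A$ is integrally closed in $\Bbbk$, we have
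$\Gamma\cap\Bbbk=A_\pp^\times$. Let $N$ be the order of $w$ modulo
$\Gamma\cdot\Bbbk^\times$. Thus $N$ divides $n$ if and only if
$\omega^n/\sigma\in\Gamma$ for some $n$-canonical form $\sigma$.
\end{subs}

\begin{proposition}\label{lift}
Let $\sigma$ be an $n$-canonical form with $\omega^n/\sigma\in\Gamma$.
If $c=1$, assume that $B_Z^+=-\frac1n\dv\Res_Z\sigma$ is an
$n$-complement of $K_Z+B_Z$. Then $K_X+D$ has an $n$-complement $D^+$,
with $D^+_Z=B_Z^+$ if $c=1$.
\end{proposition}
\begin{proof}
Put $v=\omega^n/\sigma$ and write $v^r=g_1/g_2$ with
$g_1,g_2\in A\setminus\pp$. For small general positive rational numbers
$\varepsilon_1,\varepsilon_2$ put
$$
\eta=g_1^{-\varepsilon_1}g_2^{-\varepsilon_2}\,v\,\omega .
$$
In \ref{cover} take for $Y$ a fixed log resolution of $B$, $\dv g_1$
and $\dv g_2$. Let $E\not\subset S_Y$ be a prime divisor on $Y$. If
$\ord_Eg_1=\ord_Eg_2=0$, then $\ord_E\eta=\ord_E\omega>-1$. Otherwise
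$\ord_E\eta$ is not an integer.

If $c=1$, the divisor of $\Res_Z(v\omega)$ is $nB_Z^+-(n+1)B_Z$. By
\eqref{eq1} its coefficients are greater than $-1$. The same holds for
$\Res_Z\eta$, and by lemma \ref{link} it holds on every minimal center.
So $\Res\eta$ is holomorphic on $\wt Z$, and lemma \ref{regular} gives
a function $h$. It is regular at the generic point of every minimal
center and equals $1$ on that center.

Put $D^+=-\frac1n\dv(\sigma/h)$. Then $n(K_X+D^+)\sim0$. Near the
generic points of the minimal centers $D^+=S$, and $D_Z^+=B_Z^+$ if
$c=1$. We have $nD^+=(n+1)B+\dv(hv\omega)$, and $h\eta$ is logarithmic.
So along every prime divisor $P\not\subset S$
$$
nd^+>(n+1)b-1+\varepsilon_1\ord_Pg_1+\varepsilon_2\ord_Pg_2 .
$$
If $P\not\subset R$, the last two terms are nonnegative. If
$P\subset R$, they are small and $b>d$. In both cases $nd^+>(n+1)d-1$.
In particular $D^+\ge S$, and $(X,D^+)$ is lc by lemma \ref{lc}.
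\end{proof}

From now on $\wt Y$, $G$, $\chi$ and $V$ refer to the cover associated
with $\omega$. Put $M=|G|$, so that $N$ divides $M$. Let
$V_k\subset V\otimes\CC$ be the eigenspace of $\chi^k$. Then
$0\ne\Res\omega\in V_1$ and $\overline{V_k}=V_{-k}$.

\begin{lemma}\label{ratio}
Let $\eta$ be a rational top form on $\wt Y$ with character $\chi^k$.
Assume that it is logarithmic over $X\setminus R$ and has nonzero
residue on $\wt Z$. If $\fr{kb}\le b$ for every tight coefficient $b$,
then $\eta/\omega\in\Gamma$ and $N$ divides $k-1$.
\end{lemma}
\begin{proof}
We have $\eta/\omega\in w^{k-1}\Bbbk^\times$. For a prime divisor
$P\not\subset S\cup R$, the order of $\eta$ is greater than $-1$ and
congruent to $-kb$ modulo $\ZZ$. Here $b$ is zero or tight, so
$\ord_P(\eta/\omega)\ge b-\fr{kb}\ge0$. The order is also nonnegative
along $S$. Thus $(\eta/\omega)^M\in A$. This function is nonzero on
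some minimal center, hence on $Z$.
\end{proof}

For $k=-1$ the condition $\fr{kb}\le b$ means $b\ge1/2$.

\begin{proposition}\label{zero}
Let $c=0$, and let all tight coefficients be at least $1/2$. Then
$K_X+D$ has an $n$-complement for every even $n$.
\end{proposition}
\begin{proof}
The space $V_{-1}=\overline{V_1}$ is nonzero and consists of residues
of logarithmic forms. By lemma \ref{ratio}, $N$ divides $2$. Apply
proposition \ref{lift}.
\end{proof}

\begin{proposition}\label{moving}
Let $T$ be a curve, and let all tight coefficients be at least $1/2$.
\begin{enumerate}
\item There is a $2$-canonical form $\sigma$ such that
$\omega^2/\sigma\in\Gamma$ and $\Res_Z\sigma$ is the pull-back of a
$2$-canonical form on $T$. In particular, $T$ carries a boundary $B_T$
which makes it a quotient of $(Z,B_Z)$.
\item For even $n$, every $n$-complement $B_T^+$ of $K_T+B_T$ lifts to
an $n$-complement $D^+$ of $K_X+D$. This means that $D_Z^+$ is the
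crepant pull-back of $B_T^+$.
\end{enumerate}
\end{proposition}
\begin{proof}
Take $g\in A$ which is nonconstant on $Z$, and choose $Y$ so that $g$
is a morphism to $\PP^1$. For general $t\in\CC$ let $F_t\subset\wt Y$
be its fibre. The divisor $\wt S+F_t$ is snc, and its smallest strata
are the points $p\in\wt Z\cap F_t$. The form $\omega/(g-t)$ is a
section of $K_{\wt Y}+\wt S+F_t$. Up to a common sign, its residues are
$r_p=(\Res\omega/dg)(p)\ne0$.

By theorem \ref{deligne} for $\wt S+F_t$, the vector $(\overline{r_p})$
is also the residue of such a section. Write this section as
$\eta_t/(g-t)$. We may assume that it has character $\chi^{-1}$. The
form $\eta_t$ is logarithmic over $X\setminus R$, so
$\eta_t/\omega\in\Gamma$ by lemma \ref{ratio}. Hence
$\sigma_t=\omega\eta_t$ is a $2$-canonical form on $X$ with
$\omega^2/\sigma_t\in\Gamma$. The function
$$
q_t=\Res_Z\sigma_t/(dg)^2\in\CC(Z)
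$$
takes the positive values $|r_p|^2$ on $Z\cap\{g=t\}$.

Fix one general value $t_0$, and put $\sigma=\sigma_{t_0}$,
$q=q_{t_0}$. Since $\sigma/\sigma_t\in\Gamma\cap\Bbbk=A_\pp^\times$, we
have $q/q_t\in\CC(T)$. Each fibre of $Z\to T$ lies in a level set of
$g$. Therefore $q(p')/q(p)$ is a positive real number whenever $p,p'$
lie in the same general fibre. So the rational function
$\operatorname{Tr}_{Z/T}(q)/q$ takes positive real values at almost all
points of $Z$. It is a nonzero constant, and hence $q\in\CC(T)$. This
proves (1).

Let $\tau$ be an $n$-canonical form on $T$ with divisor $-nB_T^+$. By
(1) there is $a\in A_\pp^\times$ such that $\Res_Z(a\sigma^{n/2})$ is
the pull-back of $\tau$. Now (2) follows from \ref{radical} and
proposition \ref{lift}.
\end{proof}

\begin{proposition}\label{rigid}
Let $c=1$ and let $T$ be a point. Let $m$ be $1$ or an odd prime.
Assume that $\fr{kb}\le b$ for all tight $b$ and all
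$k\equiv\pm1\pmod m$. Then
\begin{enumerate}
\item $K_X+D$ has an $n$-complement whenever $N$ divides $n$;
\item $N\in\{1,2,3,4,6,m,2m\}$;
\item if $N>2$, the ratios of nonzero elements of $\Lambda$ lie in
$\QQ(\zeta_m,\zeta_N)$.
\end{enumerate}
\end{proposition}
\begin{proof}
The elements of $\Gamma$ are constant on $Z$. So (1) is proposition
\ref{lift} with $B_Z^+=B_Z$.

Let $k\equiv1\pmod m$ be prime to $mM$. An automorphism of $\CC$ with
$\zeta_{mM}\mapsto\zeta_{mM}^k$ takes $V_1$ to $V_k$. So $V_k\ne0$, and
one of the spaces $V_k^{1,0}$ and $V_{-k}^{1,0}=\overline{V_k^{0,1}}$
is nonzero. By lemma \ref{ratio}, $k\equiv1\pmod N$ in the first case
and $k\equiv-1\pmod N$ in the second. If $m$ is prime to $N$, it
follows that $(\ZZ/N)^\times=\{\pm1\}$. Otherwise $m$ is an odd prime
dividing $N$, and $(\ZZ/N)^\times\to(\ZZ/m)^\times$ is injective. This
gives (2).

Let $N>2$, and assume also that $k\equiv1\pmod N$. Then the second case
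is impossible, so $V_k=V_k^{1,0}$. Fix a component $C$ of $\wt Z$ over
$Z$. By lemma \ref{ratio}, the projection of $V_k$ to $H^1(C,\CC)$ lies
in the line $\CC[\omega_Z]$. For $k=1$ it is the whole line. Hence this
line is stable under all automorphisms of $\CC$ fixing $\zeta_m$ and
$\zeta_N$. This proves (3).
\end{proof}

The boundary $B_T$ may have small coefficients even when $D$ has none.
The next proposition allows us to remove them. Its second part is
modelled on Shokurov's saturation argument \cite{Sh3}.

\begin{proposition}\label{fixed}
In proposition $\ref{moving}$ let $T\cong\PP^1$. There is a real
divisor $\Psi$ with $0\le\Psi\le B_T$ and $\deg\Psi<2$ which has the
following properties.
\begin{enumerate}
\item For even $n$, every $n$-complement of $K_T+\Psi$ lifts to an
$n$-complement of $K_X+D$.
\item Let $k$ be odd and sufficiently large. If $\fr{kd}\le d$ for all
coefficients $d$ of $D$, then $\fr{k\psi}\le\psi$ for all coefficients
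$\psi$ of $\Psi$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $H_r=\{g\in\Bbbk^\times\mid\dv g+r(B-D)\ge0\}\cup\{0\}$, so that
$1\in H_r$ and $A=\bigcup H_r$. Define $\Psi$ as the coefficientwise
infimum of the divisors
$$
B_T+\tfrac1r\dv(g|_T),\qquad r\ge1,\quad g\in H_r\setminus\pp .
$$
These divisors are effective. Indeed, $B+\frac1r\dv g\ge S$, so their
crepant pull-backs to $Z$ are effective. Taking $g=1$ gives
$\Psi\le B_T$. Some $g|_T$ has a pole, so $\deg\Psi<2$.

(1) Take $r$ large and divisible, take a general $g\in H_r$, and put
$\Theta=B+\frac1{r+1}\dv g$. On a resolution of the linear system
$H_r$, the divisor of $g$ is a general member of a free system minus an
effective divisor which contains no center. Hence $(X,\Theta)$ is dlt
and has the same centers as $(X,B)$. Also
$\Theta-D\ge\frac1{r+1}(B-D)$. So $(\Theta,D)$ has no new tight
coefficients, and the curve $T(\Theta,D)$ dominates $T$.

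The boundary $\Theta_Z$ is the crepant pull-back of
$\Theta_T=B_T+\frac1{r+1}\dv(g|_T)$. On $\Supp B_T$ the coefficients of
$\Theta_T$ are as close as we wish to those of $\Psi$. Elsewhere they
are at most $\frac1{r+1}$, by Bertini's theorem. Therefore
$\down{(n+1)\Theta_T}\le\down{(n+1)\Psi}$, and an $n$-complement of
$K_T+\Psi$ is an $n$-complement of $K_T+\Theta_T$. Pull it back to
$T(\Theta,D)$ and apply proposition \ref{moving} to $(\Theta,D)$.

(2) Put $n=k-1$. Since $\deg\Psi<2$, for large $k$ there is an
$n$-complement $\frac1n(\down{k\Psi}+F)$ of $K_T+\Psi$, where $F$ is a
general effective divisor. Let $D^+$ be its lift. The assumption on $k$
says that $\down{kd}\ge nd$, so $D^+\ge D$. Thus $D^+=B+\frac1r\dv g$
for some $r$ and some $g\in H_r\setminus\pp$. By the definition of
$\Psi$ we get $\down{k\psi}\ge n\psi$, as required.
\end{proof}

\section{\bf Main inductive theorem in all dimensions}

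\begin{theorem}\label{main}
Let $(X,D=\sum d_iD_i)$ be a projective log variety. Assume that
$K_X+D$ has a non-klt $\QQ$-complement $B$ of coregularity $c\le1$.
\begin{enumerate}
\item Let $c=0$ and let $n$ be even. If no $d_i$ is of the form
$\frac k{n+1}$ with $k\in\ZZ$, $1\le k\le\frac n2$, then $K_X+D$ has an
$n$-complement. In particular, it has a $2$-complement if
$d_i\ne\frac13$ for all $i$.
\item Let $d_i>\frac{10}{21}$ for all $i$. Then $K_X+D$ has an
$n$-complement with
$$
n\in\{2,4,6,10,12\}.
$$
One can take $n\in\{2,4,6\}$ unless $c=1$ and a minimal center
$(Z,B_Z)$ of a dlt modification of $(X,B)$ has a quotient
$(\PP^1,\Delta)$ satisfying \eqref{exc}.
\end{enumerate}
In both cases the complement can be chosen so that every lc place of
$(X,B)$ is an lc place of it.
\end{theorem}
\begin{proof}
Pass to a $\QQ$-factorial dlt modification of $(X,B)$
\cite[\S 1.4]{Ko2}. Replace $D$ by its proper transform, with the
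coefficients along all components of $S=\down B$ raised to $1$. An
$n$-complement on this model contains $S$ and pushes forward to a
complement of the required kind. So we are in the situation of
\ref{setting} and \ref{ring}.

For odd $m$, let $D_{(m)}$ be obtained from $D$ by slightly decreasing
every coefficient which is not in $\frac1m\ZZ$. As in \cite{Sh2},
\cite{Kud}, we use the fact that $K_X+D_{(m)}$ and $K_X+D$ have the
same $(m-1)$-complements. Every tight coefficient of $D_{(m)}$ is a
coefficient of $D$ lying in $\frac1m\ZZ$.

\smallskip
{\bf Case I.} Let $c=0$. Under the assumption of (1), the tight
coefficients of $D_{(n+1)}$ are greater than $1/2$. So (1) follows from
proposition \ref{zero}. It implies (2) for $c=0$.

\smallskip
{\bf Case II.} Let $c=1$ and let all $d_i>\frac{10}{21}$. Let
$m\in\{3,5,7,11,13\}$. Since
$\frac{m-1}{2m}\le\frac6{13}<\frac{10}{21}$, the tight coefficients of
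$D_{(m)}$ are greater than $1/2$. They lie in $\frac1m\ZZ$, so they
satisfy $\fr{kb}\le b$ for $k\equiv\pm1\pmod m$. Denote the objects of
\ref{ring} for $D_{(m)}$ by $T_m$, $\Gamma_m$, $N_m$. Proposition
\ref{moving} applies to $D_{(m)}$ if $T_m$ is a curve, and proposition
\ref{rigid} applies if $T_m$ is a point.

Denote by $T_0$, $\Gamma_0$ the objects defined by $R=\Supp\fr B$. They
belong to every boundary without tight coefficients. We have
$\CC(T_m)\subset\CC(T_0)$ and $\Gamma_m\subset\Gamma_0$. There are
three possibilities.

\smallskip
A). Assume that $T_0$ is a point or that $\dim_\QQ\Lambda=2$. We show
that there is a $4$- or $6$-complement. Suppose that there is neither,
and let $m\in\{5,7\}$.

If $T_m$ is a point, then $N_m$ does not divide $m-1$. By proposition
\ref{rigid}, $N_m\in\{3,5,6,10\}$ for $m=5$ and $N_m\in\{4,7,14\}$ for
$m=7$. Moreover the ratios of nonzero elements of $\Lambda$ lie in
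$\QQ(\zeta_m,\zeta_{N_m})$.

If $T_m$ is a curve, then $\dim_\QQ\Lambda=2$. The index $I$ of
$K_{T_m}+B_{T_m}$ does not divide $m-1$, since otherwise $B_{T_m}$
would be its own $(m-1)$-complement and would lift. As
$\zeta_I\Lambda=\Lambda$, we get $I\in\{3,6\}$ for $m=5$ and $I=4$ for
$m=7$. The ratios lie in $\QQ(\zeta_I)$.

So $m=5$ shows that the ratios lie in $\QQ(\zeta_{15})$, and $m=7$
shows that they lie in $\QQ(\zeta_{28})$. These two fields intersect in
$\QQ$. This contradicts $\dim_\QQ\Lambda\ge2$.

\smallskip
B). Assume that $T=T_0$ is a curve and that $B_T$ has a coefficient in
$(0,\frac{10}{21}]$. Then $T\cong\PP^1$. Let $\Phi$ be the sum of the
terms of $B_T$ with coefficients greater than $\frac{10}{21}$, so that
$\deg\Phi<2$. Choose $n$ for $\Phi$ by lemma \ref{curve}. We shall
replace $B$ by a $\QQ$-complement which induces on $T$ the divisor
$\Phi$ plus terms with very small coefficients.

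We may decrease the coefficients of $\fr D$ without changing
$\down{(n+1)D}$. So we assume that they are rational, and that each of
them either is greater than $1/2$ or equals a fixed rational number
$d_0\in(\frac{10}{21},\frac12)$. Fix an even $l>13$ such that $lD$ and
$l\Phi$ are integral. Define $D'$ by replacing each coefficient $d$ of
$\fr D$ by a number $d'\in(\frac l{l+1}d,d)$. For $d>1/2$ we take $d'$
rational and greater than $1/2$. For $d_0$ we take an irrational number
$\delta>\frac{10}{21}$.

The boundary $D'$ has no tight coefficients, so $T(B,D')=T$. Let $\Psi$
be given by proposition \ref{fixed} for $D'$. Let $I$ be an even common
denominator of the rational numbers $d'$. For $k\equiv-1\pmod I$ they
satisfy $\fr{kd'}=1-d'<d'$. By lemma \ref{arith} and proposition
\ref{fixed}(2), $\Psi$ has no coefficient in $(0,\delta)$. Hence
$\Psi\le\Phi$.

Take general points $Q_0,Q_1\in T$ and a general effective integral
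divisor $F$ of degree $l(2-\deg\Phi)-1$. For $j=0,1$ the divisor
$\Phi+\frac1l(F+Q_j)$ is an $l$-complement of $K_T+\Psi$. It lifts to
an $l$-complement $B^j$ of $K_X+D'$. Since $(l+1)d'>ld\in\ZZ$, we have
$B^j\ge D$. Put
$$
B'=\big(1-\tfrac2l\big)B^0+\tfrac1lB^1+\tfrac1lB .
$$
This is a dlt $\QQ$-complement of $K_X+D$ with the same centers as $B$.
The boundary $B'_Z$ is the crepant pull-back of a divisor $B'_T$. Here
$B'_T-\Phi$ is disjoint from $\Phi$ and has coefficients at most $1/l$.
Therefore $K_T+B'_T$ has an $n$-complement.

Let $D''$ be $D$ with $d_0$ replaced by $\delta$. Then $K_X+D''$ and
$K_X+D$ have the same $n$-complements, and the tight coefficients of
$(B',D'')$ are greater than $1/2$. Write $l(B^0-B^1)=\dv g$. Along a
pole of $g$ we have $b^1>b^0\ge d$, so all poles lie in
$\Supp(B'-D'')$. The function $g|_Z$ comes from a function on $T$ with
divisor $Q_0-Q_1$, so it generates $\CC(T)$. Thus $T(B',D'')$ dominates
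$T$. Pull back the $n$-complement of $K_T+B'_T$ to this curve and apply
proposition \ref{moving} to $(B',D'')$.

\smallskip
C). In the remaining case $T_0$ is a curve, $\dim_\QQ\Lambda>2$, and
all coefficients of $B_{T_0}$ are greater than $\frac{10}{21}$. By
lemma \ref{common}, $T_0$ and those $T_m$ which are curves have a
common quotient $(\overline T,\Delta)$. By \ref{radical},
$\overline T\cong\PP^1$ and the coefficients of $\Delta$ are greater
than $\frac{10}{21}$. Choose $n$ for $\Delta$ by lemma \ref{curve}, and
put $m=n+1$. If $T_m$ is a curve, we pull the complement back to $T_m$
and finish by proposition \ref{moving}.

Suppose that $T_m$ is a point. By proposition \ref{rigid}, the number
$r=\operatorname{lcm}(2,N_m)$ is $2$, $4$, $6$ or $2m$. Take an
$r$-canonical form $\sigma'$ with $\omega^r/\sigma'\in\Gamma_m$. Then
$\Res_Z\sigma'$ is a constant multiple of $\omega_Z^r$. Let $\sigma$ be
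given by proposition \ref{moving}(1) for $T_0$. Then
$\sigma'/\sigma^{r/2}\in\Gamma_0\cap\Bbbk$, so $\Res_Z\sigma'$ is the
pull-back of an $r$-canonical form on $T_0$. Hence $rB_{T_0}$ is
integral, and the coefficients of $B_{T_0}$ are at least $1/2$.

The boundary $B_{T_0}$ is not standard, because $\dim_\QQ\Lambda>2$.
Therefore $r\notin\{2,4,6\}$, and $B_{T_0}$ is supported at exactly
three points of $T_0\cong\PP^1$. So $r=2m$ and
$$
\deg\down{mB_{T_0}}\ge2m-\tfrac32>2n .
$$
Thus $K_{T_0}+B_{T_0}$ has no $n$-complement. But the pull-back from
$\overline T$ is one. This is a contradiction.

\smallskip
Finally, the indices $10$ and $12$ were needed only when the divisor
$\Phi\le B_{T_0}$ in B), or the divisor $\Delta$ in C), satisfies
\eqref{exc}.
\end{proof}

\begin{remark}
For part (1), and for the list of indices in part (2), $B$ may be a
real boundary with $K_X+B\sim_\RR0$. Indeed, on a dlt modification $B$
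is a limit of rational dlt boundaries $B'$ with $K_X+B'\sim_\QQ0$ which
have the same support and keep the rational coefficients of $B$. Apply
the theorem to $\min(D,B')$.
\end{remark}

For standard coefficients the indices $10$ and $12$ disappear. For
pairs of Fano type this is \cite[theorems 4, 5]{FFMP}.

\begin{corollary}\label{standard}
In theorem $\ref{main}$ let the coefficients of $D$ be standard. Then
$K_X+D$ has a non-klt $n$-complement $D^+\ge D$ with
$n\in\{1,2,3,4,6\}$.
\end{corollary}
\begin{proof}
A standard $d<1$ satisfies $\fr{kd}\le d$ for all integers $k$. In
particular every $n$-complement satisfies $D^+\ge D$. Pass to a dlt
modification as before. We may assume that $c=1$. Put $T=T(B,D)$. If
$T$ is a point, apply proposition \ref{rigid} with $m=1$. If $T$ is an
elliptic curve, apply proposition \ref{moving} with $n=2$.

Let $T\cong\PP^1$. By proposition \ref{fixed}, every coefficient
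$\psi<1$ of $\Psi$ satisfies $\fr{k\psi}\le\psi$ for all large odd $k$.
So $\psi$ is rational, say $\psi=j/q$ in lowest terms. A large odd $k$
with $kj\equiv-1\pmod q$ gives $\psi=1-1/q$. A standard boundary of
degree less than $2$ does not satisfy \eqref{exc}. Hence $K_T+\Psi$ has
a $2$-, $4$- or $6$-complement, and this complement lifts.
\end{proof}

\section{\bf Construction of pairs without small complements}
An $n$-complement on a product of two pairs restricts to an
$n$-complement on a general fibre of either projection. Conversely,
$n$-complements on the factors give one on the product. We write
$(b_1,\dots,b_s)$ for a boundary on $\PP^1$ with these coefficients at
distinct points.

\begin{example}\label{surf}(cf. \cite[example 2.3]{Kud})
The boundary $(1,\frac12,\frac12)$ has an $n$-complement exactly for
even $n$. Take its product with $(\PP^1,\Delta)$, where
$\deg\Delta=2$ and $\down\Delta=0$. This is a Calabi--Yau surface pair
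of coregularity one. Its least index of a complement is the least even
$n$ with $\deg\down{(n+1)\Delta}\le2n$. For $\Delta$ equal to
$$
(\tfrac12,\tfrac12,\tfrac12,\tfrac12),\quad
(\tfrac12,\tfrac34,\tfrac34),\quad
(\tfrac12,\tfrac23,\tfrac56),\quad
(\tfrac{13}{21},\tfrac23,\tfrac57),\quad
(\tfrac35,\tfrac23,\tfrac{11}{15})
$$
this index is $2$, $4$, $6$, $10$, $12$ respectively.

Now let $\Delta_0=(\frac{10}{21},\frac23,\frac67)$. The values
$\down{mb}$ are as follows.
$$
\begin{array}{c|cccccccccc}
m&3&5&7&9&11&13&15&17&19&21\\ \hline
b=10/21&1&2&3&4&5&6&7&8&9&10\\
b=2/3&2&3&4&6&7&8&10&11&12&14\\
b=6/7&2&4&6&7&9&11&12&14&16&18
\end{array}
$$
In every column the three values add up to more than $2m-2$. So the
corresponding surface has no $n$-complement with $n\le21$. Taking
products with the boundary $(1,1)$, we see that the list and the
constant in theorem \ref{main}(2) are optimal in every dimension at
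least two.
\end{example}

In higher dimensions much more fails at the two constants. The
following theorem refines Shokurov's observation
\cite[example 11]{Sh4} that complements with arbitrary coefficients are
unbounded on threefolds.

\begin{theorem}\label{unbounded}
For every $n_0$ there are smooth projective snc pairs $(X,D)$ with
$-(K_X+D)$ semi-ample and without $n$-complements for $n\le n_0$, of
each of the following two kinds:
\begin{enumerate}
\item $\dim X=3$, all $d_i\ge\frac13$, and there is a $\QQ$-complement
of coregularity zero;
\item $\dim X=4$, all $d_i\ge\frac{10}{21}$, and there is a
$\QQ$-complement of coregularity one.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $J$ be a finite set of integers $m\ge2$, and put
$\beta_m=\down{m/2}/m$. Take a smooth projective toric surface $F$ with
toric boundary $\Sigma$ and distinct fixed points $p_m$, $m\in J$. Take
a very ample line bundle $H$ whose sections take arbitrary values at
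the points $p_m$, and whose twist by the ideal of these points is
globally generated. Let $\nu\colon X_0\to F$ be the total space of $H$
completed by the section at infinity $F_\infty$. Put
$S_0=F_\infty+\nu^*\Sigma$. The graphs of the sections of $H$ belong to
one linear equivalence class $L$, and $K_{X_0}+S_0\sim-L$.

In the fibre of $H$ over each $p_m$ choose two points $q_m^0,q_m^1$.
Let $f\colon X\to X_0$ be the blow-up of all these points, with
exceptional divisors $E_m^0,E_m^1$. Let $S$ be the proper transform of
$S_0$. Each point lies on two components of $S_0$, so
$K_X+S\sim-f^*L$. Put
$$
D=S+\sum_{m\in J}\big(\beta_mE_m^0+(1-\beta_m)E_m^1\big).
$$
The class of $-(K_X+D)$ is a rational convex combination of the classes
$f^*L-\sum E_m^{e_m}$, where $e_m\in\{0,1\}$. Each of them is free,
since the graphs through the points $q_m^{e_m}$ cut out these points
scheme-theoretically. So $-(K_X+D)$ is semi-ample. As $(X,D)$ is snc
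and $S$ has triple points, Bertini's theorem gives a $\QQ$-complement
of coregularity zero.

Suppose that $D^+$ is an $n$-complement with $m=n+1\in J$. Let $C$ be
the proper transform of $\nu^{-1}(p_m)$. It lies on two components of
$S$, so by log canonicity it is not contained in $\Supp(D^+-S)$. Hence
$$
1=f^*L\cdot C=(D^+-S)\cdot C\ge
\frac{\down{m\beta_m}+\down{m(1-\beta_m)}}n=\frac{n+1}n ,
$$
which is absurd.

For (1) take $J=\{2,\dots,n_0+1\}$. Then all $\beta_m\ge\frac13$. For
(2) take $J=\{2\}\cup\{m\mid 21\le m\le n_0+1\}$. Then all
$\beta_m\ge\frac{10}{21}$. Since $\beta_2=\frac12$, the same
computation on the curve over $p_2$ excludes every odd $n$. The other
elements of $J$ exclude $20\le n\le n_0$. Now multiply $(X,D)$ by the
pair $(\PP^1,\Delta_0)$ of example \ref{surf}, which excludes the even
$n\le18$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{CHX}
\emph{Chen G., Han J., Xue Q.} Boundedness of complements for log
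Calabi--Yau threefolds // e-print arXiv:2409.01310.

\bibitem{De}
\emph{Deligne P.} Th\'eorie de Hodge, II // Publ. Math. IH\'ES. 1971.
V. 40. P. 5--57.

\bibitem{EV}
\emph{Esnault H., Viehweg E.} Logarithmic de Rham complexes and
vanishing theorems // Invent. Math. 1986. V. 86. P. 161--194.

\bibitem{FFMP}
\emph{Figueroa F., Filipazzi S., Moraga J., Peng J.} Complements and
coregularity of Fano varieties // e-print arXiv:2211.09187.

\bibitem{FMM}
\emph{Filipazzi S., Mauri M., Moraga J.} Index of coregularity zero log
Calabi--Yau pairs // e-print arXiv:2209.02925.

\bibitem{Ko1}
\emph{Koll\'ar J.} Lectures on resolution of singularities // Ann. of
Math. Studies. V. 166. 2007.

\bibitem{Ko2}
\emph{Koll\'ar J.} Singularities of the minimal model program //
Cambridge Tracts in Math. V. 200. 2013.

\bibitem{Kud}
\emph{Kudryavtsev S.~A.} Complements on log surfaces // e-print
math.AG/0304437.

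\bibitem{Lo}
\emph{Loginov K.} Complements on log surfaces and threefolds // e-print
arXiv:2612.26941.

\bibitem{Mo}
\emph{M\"oller M.} Periodic points on Veech surfaces and the
Mordell--Weil group over a Teichm\"uller curve // Invent. Math. 2006.
V. 165. P. 633--649.

\bibitem{Sh1}
\emph{Shokurov V.~V.} $3$-fold log flips // Russian Acad. Sci. Izv.
Math. 1993. V. 40.

\bibitem{Sh2}
\emph{Shokurov V.~V.} Complements on surfaces // J. Math. Sci. 2000.
V. 102. P. 3876--3932.

\bibitem{Sh3}
\emph{Shokurov V.~V.} Prelimiting flips // Proc. Steklov Inst. Math.
2003. V. 240. P. 75--213.

\bibitem{Sh4}
\emph{Shokurov V.~V.} Existence and boundedness of $n$-complements //
e-print arXiv:2012.06495.
\end{thebibliography}
\end{document}
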